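\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysub}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\var}{\varepsilon}
\newcommand{\bd}{\bar d}
\newcommand{\wPh}{\widetilde{\Phi}}
\newcommand{\hho}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Op}{\hho{\Psi^{n+2}_{0}}}
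\newcommand{\csk}{\operatorname{csk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Higher operations and Andr\'e-Quillen obstructions]
{A short proof that higher homotopy operations represent the
Andr\'e-Quillen obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 55Q35; secondary: 55S35, 55N99}
\keywords{Higher homotopy operations, Andr\'e-Quillen cohomology,
$\Pi$-algebra, $k$-invariant}

\begin{abstract}
Blanc, Johnson and Turner showed that two obstructions to realizing a
$\Pi$-algebra, a higher homotopy operation and an Andr\'e-Quillen
cohomology class, correspond under a natural homomorphism. We give a
short proof, based on three observations:
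\begin{enumerate}
\item[(a)] the $k$-invariant defining the cohomology class comes from a
strict pullback square;
\item[(b)] the complexes indexing the operation are cubes; and
\item[(c)] the minimal values of the operation form one fiber of an
iterated connecting homomorphism.
\end{enumerate}
The same argument applies to the difference obstructions. We also sharpen
the converse part of the theorem, and determine all values of the operation.
\end{abstract}
\maketitle

\section*{Introduction}

A Toda bracket measures the failure of a collection of nullhomotopies to
fit together, and a $k$-invariant measures the failure of a Postnikov stage
to split. Invariants of both kinds arise when one tries to build a space
with prescribed homotopy groups. Blanc, Johnson and Turner proved in
\cite{BJT1} that in this setting the first kind determines the second. This
note gives a short proof of their theorem.

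\begin{mysub}{The realization problem}
Let $\Lambda$ be a $\Pi$-algebra, that is, a graded group acted on by the
primary homotopy operations. To find a space with homotopy $\Pi$-algebra
$\Lambda$, it is enough to realize a free simplicial resolution $G$ of
$\Lambda$ by a simplicial space. Suppose that $V$ realizes $G$ through
dimension $n+1$, and let $B$ be the wedge of spheres to be attached in
dimension $n+2$. There are two obstructions to going further.
\begin{enumerate}
\item[I.] A higher homotopy operation
$\Op\subseteq\prod_{v=0}^{n+1}[\Sigma^{n}B,V_{0}]$, whose values record the
failure of the attaching map to have coherently trivial faces (see
\cite{Bl1,BJT1}). Certain values, which are long Toda brackets, are called
\emph{minimal}.
\item[II.] A class $\beta_{n}\in H^{n+2}(\Lambda;\Omega^{n}\Lambda)$, the
$k$-invariant of the simplicial $\Pi$-algebra $\pis W^{(n)}$, where
$W^{(n)}=\csk_{n}V$ is a so-called \emph{semi-Postnikov section} (see
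\cite{DKS,Bl2,BDG}).
\end{enumerate}
Adding the coordinates and applying the augmentation
$\var\colon\pis V_{0}\to\Lambda$ turns a value of the operation into a
cochain. Its cohomology class is the image of that value under the
\emph{correspondence homomorphism} $\wPh_{n}$.
\end{mysub}

\begin{mysub}{Main results}
The following is the main theorem of \cite{BJT1} (Theorem A there; see
Corollary 6.9, Theorem 6.11 and Corollary 6.12). As in that paper, we prove
it for any pointed simplicial model category with a set of spherical
objects.

\begin{thma}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] For any $V$ as above, $\Op$ has minimal values, and $\wPh_{n}$
sends each of them to $\beta_{n}$. In particular, $\beta_{n}=0$ if some
minimal value is zero.
\item[(b)] Conversely, any semi-Postnikov section $W^{(n+1)}$ is weakly
equivalent to $\csk_{n+1}V$ for some such $V$, and zero is then a minimal
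value of $\Op$. In particular, $\Op$ vanishes if the next obstruction
$\beta_{n+1}$ does.
\end{enumerate}
\end{thma}
\noindent[See Theorems \ref{tmain} and \ref{tconv}.]\smallskip

The idea is as follows. The $0$-th face of the attaching map is a map
$z\colon B\to Z_{n}V$ into the Moore cycles. Composing $n$ connecting
homomorphisms gives a map $\rho_{n}$, which factors as a surjection followed
by an injection:
\[
[\Sigma^{n}B,V_{0}]\xrightarrow{\ \var\ }(\Omega^{n}\Lambda)\{B\}
\xrightarrow{\ \iota_{n}\ }[B,Z_{n}V].
\]
We show that $\iota_{n}^{-1}[z]$ is a cocycle representing $\beta_{n}$, and
that the set of minimal values is $\rho_{n}^{-1}[z]$. This proves (a).
With a different $z$ we obtain the second theorem of \cite{BJT1}:

\begin{thmb}
The correspondence homomorphism sends each minimal value of the difference
operation $\hho{\bd^{a},\bd^{b}}$ to the Andr\'e-Quillen difference
obstruction $\delta_{n}$.
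\end{thmb}
\noindent[See Theorem \ref{tdiff}.]\smallskip

Our last result is not needed for the first two, and appears to be new.

\begin{thmc}
Every value of $\Op$, minimal or not, is sent to $\beta_{n}$.
\end{thmc}
\noindent[See Theorem \ref{tall}, which lists the values.]
\end{mysub}

\begin{mysub}{Earlier work}
The only earlier proof of Theorem A that we know is that of \cite{BJT1}. We
take our definitions from that paper, but use none of its results. Two
ideas are kept from it: that $[z]$ is the relevant cocycle (Proposition 4.7
there; compare \cite{Bl2}), and that the connecting maps in the spiral exact
sequence of \cite{DKS} link this cocycle to the operation (Proposition
4.14). Three parts of its argument are no longer needed.
\begin{enumerate}
\item[(i)] The analysis of mapping chain complexes, abelianized CW bases and
homotopy pushouts in \cite[\S2]{BJT1} is replaced by one strict pullback
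square, in the spirit of Duskin's torsors \cite{Du}.
\item[(ii)] The study of flag complexes through permutohedra in
\cite[\S5]{BJT1} is replaced by the remark that they are cubes.
\item[(iii)] In \cite[\S\S4, 6]{BJT1}, ladders of nullhomotopies are built
downward from $z$, corrected at each step so that the next step is
possible, and then converted into simplicial functors. We work upward from
$V_{0}$, where each step is a horn filling and cannot be obstructed.
\end{enumerate}
Part (b) is stated in \cite{BJT1} without a separate proof. Ours adapts
the method by which Blanc realized CW resolutions of a realizable
$\Pi$-algebra \cite[Theorem 3.16]{Bl3}.

Cubical and linear descriptions of long Toda brackets appear in
\cite{BBS,Kh,BJT2}. The cohomological obstructions are compared with other
cohomology theories in \cite{BB}, and are developed $\infty$-categorically
in \cite{P,BP}.
\end{mysub}

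\begin{mysub}{Notation and conventions}
Let $\M$ be a pointed simplicial model category and $\A$ a set of cofibrant
homotopy cogroup objects, for instance pointed spaces and $\{S^{1}\}$. A
\emph{wedge} is a coproduct of objects $\Sigma^{i}A$ with $A\in\A$ and
$i\geq0$. An \emph{algebra} means a $\Pi_{\A}$-algebra: a contravariant
functor from the homotopy category of finite wedges to sets, taking
coproducts to products. The basic example is $\pis Y=[-,Y]$.

As in \cite{BJT1}, the algebra $\pis B$ is assumed to be free on the
summands of $B$ for every wedge $B$. We write
$\Gamma\{B\}=\Hom(\pis B,\Gamma)$, so that $(\pis Y)\{B\}=[B,Y]$ and
$(\Omega\Gamma)\{B\}=\Gamma\{\Sigma B\}$. Both $\Omega$ and $-\{B\}$ are
exact. The group $\Gamma\{B\}$ need not be abelian, but we denote its
neutral element, and all base points, by $0$.

Simplicial objects may be truncated. We write $\tr_{m}$ for truncation,
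$\csk_{m}$ for the coskeleton, and $\mathbf L_{m}$, $\mathbf M_{m}$ for the
latching and matching objects (see \cite[Ch.~15]{Hi}). Face maps of
simplicial objects are written $d_{i}$, and those of mapping spaces
$\partial_{i}$. Simplicial algebras carry Quillen's model structure
\cite[II, \S4]{Q1}. A map of simplicial objects in $\M$ is a \emph{weak
equivalence} if it induces isomorphisms on all the groups $\pi_{i}\pis$.
\end{mysub}

\begin{mysub}{Organization}
Section \ref{cmoore} constructs $\rho_{n}$. Section \ref{ccoh} computes the
cohomology obstruction, and Section \ref{chho} computes the minimal values,
proving Theorem A(a). Section \ref{cconv} proves Theorem A(b). Theorems B
and C are proved in Sections \ref{cdiff} and \ref{call}.
\end{mysub}

\section{Moore chains and connecting maps}\label{cmoore}

Both obstructions will be expressed through one homomorphism, which we
construct here.

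\begin{mysub}{Moore chains}\label{smoore}
For a simplicial object $V$, in $\M$ or in algebras, let
$C_{k}V=\bigcap_{i>0}\Ker d_{i}$ and $Z_{k}V=C_{k}V\cap\Ker d_{0}$, with
$Z_{0}V=C_{0}V=V_{0}$. Let $j\colon Z_{k}V\to C_{k}V$ be the inclusion. We
regard $d_{0}$ as a map $C_{k}V\to Z_{k-1}V$, so the Moore differential is
$jd_{0}$. By the definition of the coskeleton,
\begin{equation}\label{ecsk}
C_{k}\csk_{m}V=
\begin{cases}
C_{k}V& k\leq m,\\
Z_{m}V\ \ (\text{via }d_{0})& k=m+1,\\
0& k>m+1.
\end{cases}
\end{equation}
Recall that a simplicial group is generated in each dimension by its Moore
chains and its degenerate elements. Hence a homomorphism which is
surjective (or bijective) on Moore chains is itself surjective (or
bijective).

If $V$ is a Reedy fibrant simplicial object in $\M$, then
\begin{equation}\label{efib}
Z_{k}V\xrightarrow{\ j\ }C_{k}V\xrightarrow{\ d_{0}\ }Z_{k-1}V
\end{equation}
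is a fibration sequence, since $d_{0}$ is a pullback of
$V_{k}\to\mathbf M_{k}V$. Moreover, the inclusion of $C_{k}V$ in $V_{k}$
induces an isomorphism
\begin{equation}\label{estover}
\pis C_{k}V\cong C_{k}\pis V
\end{equation}
(see \cite[Lemma 2.7]{St} or \cite[Proposition 2.7]{Bl3}). Indeed, if we
impose the equations $d_{k}=0,\dotsc,d_{1}=0$ in turn, each step takes the
fiber of a fibration $d_{i}$ which has a section $s_{i-1}$.
\end{mysub}

\begin{mysub}{Connecting maps}\label{sconn}
Let $\sigma_{k}\colon\Omega\pis Z_{k-1}V\to\pis Z_{k}V$ be the connecting
map of \eqref{efib}, and set
\[
\rho_{k}=\sigma_{k}\dotsm\sigma_{1}\colon\ \Omega^{k}\pis V_{0}\to\pis Z_{k}V.
\]
We identify $[\Sigma^{r}B,Y]$ with $\pi_{r}\map(B,Y)$, with signs fixed by
the usual formula for the connecting map of a Kan fibration
\cite[\S7]{Ma}. That is, if $y$ is a simplex of $\map(B,Z_{k-1}V)$ all of
whose faces are $0$, then
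\begin{equation}\label{ekan}
\sigma_{k}[y]=[\partial_{0}x]\quad\text{for any $x$ with $d_{0}x=y$ and
$\partial_{i}x=0$ for $i>0$.}
\end{equation}
Finally, let $R_{k}V$ be the kernel of
$j\colon\pis Z_{k}V\to\pis C_{k}V$; thus $R_{0}V=0$.
\end{mysub}

\begin{defn}
Fix an algebra $\Lambda$. A Reedy fibrant object $V$, defined at least
through dimension $r+1$, is \emph{$r$-exact} if $\pi_{i}\pis V=0$ for
$0<i\leq r$, and we are given an augmentation
$\var\colon\pis V_{0}\to\Lambda$ inducing $\pi_{0}\pis V\cong\Lambda$.
\end{defn}

\begin{lemma}\label{lkey}
If $k\geq1$ and $V$ is $(k-1)$-exact, then $\rho_{k}=\iota_{k}\var$ for a
natural surjection $\iota_{k}\colon\Omega^{k}\Lambda\to R_{k}V$. If $V$ is
$k$-exact, then $\iota_{k}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $I_{k}$ be the image of $d_{0}\colon\pis C_{k+1}V\to\pis Z_{k}V$. By the
long exact sequence of \eqref{efib}, the map $\sigma_{k+1}$ has kernel
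$\Omega I_{k}$ and image $R_{k+1}V$. Since $I_{0}=\Ker\var$, this settles
the case $k=1$. Put $\iota_{k+1}=\sigma_{k+1}\circ\Omega\iota_{k}$. By
induction, it suffices to check two facts for $k\geq1$.

\emph{If $\pi_{k}\pis V=0$, then $R_{k}V\cdot I_{k}=\pis Z_{k}V$.} For $z$
in $\pis Z_{k}V$, the element $jz$ is a Moore cycle of $\pis V$. So
$jz=jd_{0}w$ for some $w$ by \eqref{estover}, and $z(d_{0}w)^{-1}$ lies in
$R_{k}V$.

\emph{If $\pi_{k+1}\pis V=0$, then $R_{k}V\cap I_{k}=0$.} If $jd_{0}w=0$,
then $w$ is a Moore cycle of $\pis V$. So $w=jd_{0}w'$ for some $w'$, and
$d_{0}w=0$ because $d_{0}j=0$.
\end{proof}

\section{The Andr\'e-Quillen obstruction}\label{ccoh}

In this section we recall the definition of $\beta_{n}$ and find a cocycle
representing it.

\begin{mysub}{Resolutions and cochains}\label{scochain}
Fix a free \emph{CW resolution} $G\to\Lambda$. Thus
$G_{k}=\pis B_{k}\amalg\mathbf L_{k}G$ for wedges $B_{k}$, and the
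inclusion of $\pis B_{k}$ is a Moore chain $g_{k}\in C_{k}G\{B_{k}\}$. Its
boundary is the \emph{attaching map} $a_{k}\in C_{k-1}G\{B_{k}\}$. An
\emph{$m$-realization} is a Reedy fibrant $m$-truncated object $V$ in $\M$
with $\pis V=\tr_{m}G$. It is $(m-1)$-exact.

We use the standard cochain description of cohomology (see \cite{Q2}). Let
$R$ be a $\Lambda$-module, that is, the kernel of an abelian group object
$R\rtimes\Lambda\to\Lambda$, and let $Q$ be a simplicial algebra over
$\Lambda$. An \emph{$m$-cochain} on $Q$ is a map
$Q_{m}\to R\rtimes\Lambda$ over $\Lambda$ whose $R$-component vanishes on
degenerate elements. The cocycles are the same as the maps
$Q\to E(R,m)$ over $\Lambda$. Here, for $m\geq1$, the Eilenberg-Mac~Lane
object $E(R,m)$ has Moore chains $\Lambda$ in dimension $0$, $R$ in
dimension $m$, and $0$ elsewhere. Taking $Q=G$ defines $H^{m}(\Lambda;R)$.

By \S\ref{smoore}, a cochain is determined by its restriction to $C_{m}Q$.
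A cochain on $G$ is specified by its value on $g_{m}$, which is arbitrary,
so we identify it with an element of $R\{B_{m}\}$.
\end{mysub}

\begin{mysub}{The class $\beta_{n}$}\label{sbeta}
Let $V$ be $n$-exact, with $n\geq1$, and let $K=\pis\csk_{n}V$. By
\eqref{ecsk} and \eqref{estover}, the Moore complex of $K$ is
\begin{equation}\label{emooreK}
0\to\pis Z_{n}V\xrightarrow{\ j\ }\pis C_{n}V\to\dotsb\to\pis C_{1}V\to\pis V_{0}.
\end{equation}
This is exact at $\pis C_{n}V$, since the differential from
$\pis C_{n+1}V$ factors through $j$. So the only nonzero homotopy groups of
$K$ are
\[
\pi_{0}K=\Lambda\qquad\text{and}\qquad
\pi_{n+1}K=R_{n}V\cong\Omega^{n}\Lambda .
\]
The last isomorphism is $\iota_{n}$. It is the one given by the spiral
exact sequence, whose maps are by definition induced by those in the long
exact sequences of \eqref{efib}. It is an isomorphism of $\Lambda$-modules
\cite{DKS,BDG}; we use this only to name the coefficients.

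By naturality, a map of $n$-exact objects over $\Lambda$ induces a weak
equivalence of $n$-coskeleta. A Reedy fibrant semi-Postnikov section
$W^{(n)}$, in the sense of \cite[\S4.1]{BJT1}, is $n$-exact and weakly
equivalent to its own $n$-coskeleton. We need nothing else about this
notion.

Write $R=R_{n}V$, and let $Q=\csk_{n+1}K\simeq\Lambda$ be the $n$-th
Postnikov section of $K$. The obstruction
$\beta_{n}\in H^{n+2}(\Lambda;\Omega^{n}\Lambda)$ is the $k$-invariant of
$K$. That is, it is the class of a map $b$ over $\Lambda$ for which
\begin{equation}\label{esquare}
\vcenter{\xymatrix@R=18pt{
K\ar[r]\ar[d]&Q\ar[d]^{b}\\
\Lambda\ar[r]^-{0}&E(R,n+2)}}
\end{equation}
is a homotopy pullback whose connecting map
$\pi_{n+2}E(R,n+2)\to\pi_{n+1}K$ is the identity of $R$. (The homotopy
pushout used to construct $k$-invariants in \cite[\S6]{BDG} maps to the
lower right corner of any such square, inducing the identity on
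$\pi_{n+2}=R$. So this is the class defined there.)
\end{mysub}

Now let $V$ be an $(n+1)$-realization and $B=B_{n+2}$. By \eqref{estover},
the attaching map $a_{n+2}$ is represented by a map
$\bd\colon B\to C_{n+1}V$. Since $a_{n+2}$ is a Moore cycle, the class of
$d_{0}\bd\colon B\to Z_{n}V$ lies in $R\{B\}$.

\begin{prop}\label{pcocycle}
The cochain $c=\iota_{n}^{-1}[d_{0}\bd\,]\in(\Omega^{n}\Lambda)\{B\}$ is a
cocycle representing $\beta_{n}$.
\end{prop}

\begin{proof}
By \eqref{ecsk}, the Moore complex of $Q$ is \eqref{emooreK} with one more
term, $C_{n+2}Q=R$. An element of $Q_{n+2}$ is a map
$\partial\Delta[n+2]\to K$, and passing to homotopy classes gives a map of
algebras
\[
b\colon Q_{n+2}\to\pi_{0}\bigl(K^{\partial\Delta[n+2]}\bigr)=R\rtimes\Lambda .
\]
This map is the identity on $C_{n+2}Q=R$. Its $R$-component vanishes on the
image of $K_{n+2}$, which contains all degenerate elements. So $b$ is a
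cochain, and it is a cocycle because $C_{n+3}Q=0$.

We thus have a commuting square \eqref{esquare}. On Moore chains, its
vertical maps are the identities of $0$ and $R$ in dimension $n+2$, and its
horizontal maps are identities in every other dimension. By
\S\ref{smoore}, the square is a strict pullback and $b$ is surjective, hence
a fibration. The connecting map is the identity, because the differential
out of $C_{n+2}Q$ is the inclusion of $R$. So $b$ is the $k$-invariant.

The unit $V\to\tr_{n+1}\csk_{n}V$ induces $\tr_{n+1}G\to\tr_{n+1}K$, with
adjoint $f\colon G\to Q$. This is a map over $\Lambda$, so $\beta_{n}=[bf]$.
On $(n+1)$-chains $f$ is $d_{0}\colon\pis C_{n+1}V\to\pis Z_{n}V$. Therefore
$bf(g_{n+2})=f(a_{n+2})=[d_{0}\bd\,]$.
\end{proof}

\section{The higher homotopy operation}\label{chho}

We now recall the operation of \cite[\S\S5--6]{BJT1}, indexing faces by
subsets instead of by words, and compute its minimal values.

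\begin{mysub}{Flag complexes are cubes}
An iterated face map out of dimension $n+1$ is determined by the nonempty
set $S\subseteq P:=\{0,\dotsc,n+1\}$ of vertices which it keeps. By
definition, a $k$-simplex of its \emph{flag complex} $\K_{S}$ is a
factorization $u_{0}|u_{1}|\dotsb|u_{k+1}$ of this map into iterated face
maps, possibly identities, and $\partial_{i}$ deletes the $(i+1)$-st bar.
Such a factorization is just a chain
\[
S\subseteq T_{0}\subseteq\dotsb\subseteq T_{k}\subseteq P,
\]
and $\partial_{i}$ deletes $T_{i}$. So $\K_{S}$ is the nerve of the poset of
sets between $S$ and $P$, which is a cube of dimension $|P\setminus S|$.
Its boundary is the union of the \emph{base}, where $T_{0}\neq S$, and the
\emph{top}, where $T_{k}\neq P$.

For $v\in P$, a maximal chain in $\K_{v}=\K_{\{v\}}$ lists the elements of
$P$, starting with $v$. Give it the sign of this listing relative to
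$(n+1,n,\dotsc,0)$. This orients the cube $\K_{v}$, and hence the $n$-sphere
$\partial\K_{v}$.
\end{mysub}

\begin{defn}\label{dop}
Put $X_{S}=\map(B,V_{|S|-1})$, and let $d^{T}_{S}\colon X_{T}\to X_{S}$ be
the iterated face map for $S\subseteq T$. A \emph{defining system} consists
of maps $h_{S}\colon\K_{S}\to X_{S}$ for $|S|\geq2$, with $h_{P}=\bd$, such
that
\[
h_{S}=d^{T}_{S}h_{T}\ \text{ on }\K_{T}\quad(S\subset T),\qquad
h_{S}=0\ \text{ on the top of }\K_{S}.
\]
For each $v\in P$ the same two rules define a map
$h_{v}\colon\partial\K_{v}\to\map(B,V_{0})$, and so a class
$y_{v}\in[\Sigma^{n}B,V_{0}]$. The tuple $(y_{v})_{v\in P}$ is the
\emph{value} of the system, and $\Op$ is the set of all values. The
operation \emph{vanishes} if zero is a value. The \emph{correspondence
homomorphism} $\wPh_{n}$ sends $(y_{v})$ to the class of the cochain
$\var(\sum_{v}y_{v})$, whenever this is a cocycle.
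\end{defn}

\begin{mysub}{Minimal values}\label{smin}
A defining system amounts to a choice of simplex
$h(T_{\bullet})=h_{T_{0}}(T_{\bullet})$ for each strictly increasing chain
with $|T_{0}|\geq2$. These must satisfy $h(P)=\bd$, must vanish on chains not
ending in $P$, and must satisfy
\begin{equation}\label{erules}
\partial_{0}h(T_{\bullet})=d^{T_{1}}_{T_{0}}h(\partial_{0}T_{\bullet}),\qquad
\partial_{i}h(T_{\bullet})=h(\partial_{i}T_{\bullet})\quad(i>0).
\end{equation}
Let $F_{k}=\{k,\dotsc,n+1\}$, and let $\tau_{k}$ be the chain
$F_{k}\subset\dotsb\subset F_{0}$, that is, the word
$|d_{0}|\dotsb|d_{0}|$. The system and its value are called \emph{minimal}
if $h$ vanishes on all chains except $\tau_{0},\dotsc,\tau_{n}$, and
$h_{v}=0$ for $v\neq n+1$.

Put $x_{k}=h(\tau_{k})$. For a minimal system, \eqref{erules} reads $0=0$
except on the chains $\tau_{k}$ and $(T\subset\tau_{k})$. The chains
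$(T\subset\tau_{k})$ with $T\neq F_{k+1}$ require $d^{F_{k}}_{T}x_{k}=0$.
Together with the condition on the $h_{v}$, this says exactly that
$d_{i}x_{k}=0$ for $i>0$. So, with $z=d_{0}\bd$, a minimal system is the same
thing as a sequence of $k$-simplices $x_{k}$ of $\map(B,C_{n+1-k}V)$, for
$1\leq k\leq n$, such that
\begin{equation}\label{estair}
\partial_{0}x_{1}=z,\qquad
\partial_{0}x_{k}=d_{0}x_{k-1}\ \ (k>1),\qquad
\partial_{i}x_{k}=0\ \ (i>0).
\end{equation}
The map $h_{n+1}$ is nonzero only on the positively oriented simplex
$\tau_{n}$, so the value is $(0,\dotsc,0,[d_{0}x_{n}])$. We identify a
minimal value with its last coordinate.
\end{mysub}

\begin{remark}
The orientations are left implicit in \cite{BJT1}. Also, Definition 5.10
there describes the top by means of all faces $\partial_{i}$, $i>0$, of the
maximal chains. We keep only those in the boundary of the cube, as is
needed for $\partial\K_{S}$ to be a sphere. A minimal system vanishes on all
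of these faces, so Theorems A and B are not affected.
\end{remark}

\begin{lemma}\label{lstair}
For any Reedy fibrant $V$ and any $z\colon B\to Z_{n}V$, the classes
$[d_{0}x_{n}]$ arising from solutions of \eqref{estair} form the set
$\rho_{n}^{-1}[z]\subseteq[\Sigma^{n}B,V_{0}]$.
\end{lemma}

\begin{proof}
Given a solution, put $z_{0}=z$ and $z_{k}=d_{0}x_{k}$. For $k\geq1$, all
faces of the $k$-simplex $z_{k}$ of $\map(B,Z_{n-k}V)$ are $0$. By
\eqref{ekan}, the connecting map takes $[z_{k}]$ to $[z_{k-1}]$. Hence
$\rho_{n}[z_{n}]=[z]$.

Conversely, suppose that $\rho_{n}[z_{n}]=[z]$. For $k=n,\dotsc,1$, lift
$z_{k}$ through the Kan fibration $d_{0}$ to a simplex $x_{k}$ with
$\partial_{i}x_{k}=0$ for $i>0$, and put $z_{k-1}=\partial_{0}x_{k}$. By
\eqref{ekan}, $[z_{0}]=\rho_{n}[z_{n}]=[z]$. Now compose the path $x_{1}$
with a path from $z_{0}$ to $z$ in the fiber $\map(B,Z_{n}V)$, by filling a
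horn over a degeneracy of $z_{1}$. This makes $\partial_{0}x_{1}=z$, and
changes neither $\partial_{1}x_{1}$ nor $d_{0}x_{1}$.
\end{proof}

\begin{thm}\label{tmain}
For any $(n+1)$-realization $V$ with $n\geq1$, the set of minimal values of
$\Op$ is $\var^{-1}(c)$. It is nonempty, and $\wPh_{n}$ sends each of its
elements to $\beta_{n}$.
\end{thm}

\begin{proof}
By Lemma \ref{lstair}, the set of minimal values is
$\rho_{n}^{-1}[d_{0}\bd\,]$. By Lemma \ref{lkey}, $\rho_{n}=\iota_{n}\var$
with $\iota_{n}$ injective, so this set is $\var^{-1}(c)$. The map $\var$ is
onto, and $[c]=\beta_{n}$ by Proposition \ref{pcocycle}.
\end{proof}

\section{The converse}\label{cconv}

By Theorem \ref{tmain}, zero is a minimal value as soon as $a_{n+2}$ lifts to
$Z_{n+1}V$. To prove Theorem A(b), we must produce such a $V$ from a given
semi-Postnikov section.

\begin{prop}\label{preal}
Let $W$ be $n$-exact and defined through dimension $n+2$. Any map
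$\phi\colon\tr_{n+2}G\to\tr_{n+2}\pis W$ over $\Lambda$ is induced by a map
$p\colon U\to\tr_{n+2}W$ from an $(n+2)$-realization.
\end{prop}

\begin{proof}
To begin, factor a representative $B_{0}\to W_{0}$ of $\phi(g_{0})$ as an
acyclic cofibration $B_{0}\to U_{0}$ followed by a fibration. Suppose that
$U$ and $p$ are defined through dimension $k\leq n+1$. Write
\[
a=a_{k+1}\in[B_{k+1},C_{k}U],\qquad w=\phi(g_{k+1})\in[B_{k+1},C_{k+1}W],
\]
so that $pa=jd_{0}w$.

We claim that there is a class $z\in[B_{k+1},Z_{k}U]$ with $jz=a$ and
$pz=d_{0}w$. For $k=0$, take $z=a$. For $k\geq1$, both $U$ and $W$ are
$(k-1)$-exact, so by Lemma \ref{lkey} the map $p$ is injective on $R_{k-1}$
and surjective on $R_{k}$. The class $d_{0}a$ lies in $R_{k-1}U$, and
$pd_{0}a=d_{0}jd_{0}w=0$. Hence $d_{0}a=0$, and $a=jz$ for some $z$. Now $pz$
and $d_{0}w$ differ by an element of $R_{k}W$. Lifting this element to
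$R_{k}U$ and correcting $z$ by it proves the claim.

Since $d_{0}\colon C_{k+1}W\to Z_{k}W$ is a fibration, we can choose
representatives with $pz=d_{0}w$ strictly. Then $(z,0,\dotsc,0)$ and $w$,
together with the canonical maps on the latching object, define
\[
B_{k+1}\amalg\mathbf L_{k+1}U\longrightarrow
\mathbf M_{k+1}U\times_{\mathbf M_{k+1}W}W_{k+1}.
\]
Factor this as an acyclic cofibration into an object $U_{k+1}$, followed by
a fibration. This extends $U$ and $p$, and $U$ remains Reedy fibrant.

By induction, the maps $\coprod_{[i]\twoheadrightarrow[r]}B_{r}\to U_{i}$
for $i\leq k$ form a levelwise weak equivalence of Reedy cofibrant diagrams
on the category of degeneracies. They therefore induce a weak equivalence
on the next latching objects, and so the map for $i=k+1$ is a weak
equivalence too. Thus $\pis U_{k+1}=G_{k+1}$. The face maps and $p$ have the
required values on the generators by construction.
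\end{proof}

Part (a) of the next theorem, applied to $W=W^{(n+1)}$, is Theorem A(b).
Note that $\beta_{n+1}$ need only be defined, not zero. Part (b) is a
converse with no shift of index.

\begin{thm}\label{tconv}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] If $W$ is $(n+1)$-exact, there is an $(n+1)$-realization $V$ with
$\csk_{n+1}V\simeq\csk_{n+1}W$. For every such $V$, zero is a minimal value
of $\Op$.
\item[(b)] If $\beta_{n}=0$ for an $(n+1)$-realization $V'$, there is an
$(n+1)$-realization $V$ with $\csk_{n}V\simeq\csk_{n}V'$ for which zero is a
minimal value.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Since $\pis W$ is exact through dimension $n+1$, we can define $\phi$
by lifting the augmentation on $g_{0}$, and then sending $g_{k}$ to a Moore
chain with boundary $\phi(a_{k})$ for $1\leq k\leq n+2$. Take $U$ from
Proposition \ref{preal}, and let $V=\tr_{n+1}U$. By \S\ref{sbeta}, $p$
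induces a weak equivalence $\csk_{n+1}V\to\csk_{n+1}W$.

For any $V$ as in the statement we have $\pi_{n+1}\pis\csk_{n+1}V=0$. By
\eqref{ecsk}, the Moore cycle $a_{n+2}$ then lifts to $Z_{n+1}V$. So $c=0$,
and Theorem \ref{tmain} applies.

(b) Let $W=\csk_{n}V'$. As $\beta_{n}=0$, the homotopy pullback
\eqref{esquare} provides a map $\phi\colon G\to\pis W$ over $\Lambda$. Take
$V=\tr_{n+1}U$ as before. Then $\csk_{n}V\simeq W$ by \S\ref{sbeta}, and
$a_{n+2}$ lifts to $Z_{n+1}V$ by construction.
\end{proof}

\section{Difference obstructions}\label{cdiff}

The same two lemmas compare the obstructions to uniqueness.

\begin{mysub}{The two difference obstructions}
We recall the setting of \cite[\S7]{BJT1}. Let $V^{a}$ and $V^{b}$ be
$(n+2)$-realizations extending the same $(n+1)$-realization $V$, with
attaching maps $\bd^{a},\bd^{b}\colon B\to Z_{n+1}V$. Let
$K=\pis\csk_{n+1}V$ and $R=\pi_{n+2}K=R_{n+1}V\cong\Omega^{n+1}\Lambda$. The
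existence problem is taken to be solved, so that for $t=a,b$ the map
$\pis V^{t}\to\tr_{n+2}K$ extends to a section $s^{t}\colon G\to K$. Then
$K\simeq E(R,n+2)$ over $\Lambda$, and the cohomological obstruction is
\[
\delta_{n}=[s^{a}]-[s^{b}]\in H^{n+2}(\Lambda;\Omega^{n+1}\Lambda).
\]

Let $z\colon B\to Z_{n+1}V$ represent $[\bd^{a}][\bd^{b}]^{-1}$; this class
lies in $R\{B\}$. Extend the face maps of $V$ by placing $Z_{n+1}V$ in
dimension $n+2$, with $d_{0}$ the inclusion and $d_{i}=0$ for $i>0$. The
operation $\hho{\bd^{a},\bd^{b}}$ and its correspondence homomorphism are
given by Definition \ref{dop} for this diagram, with $n+1$ in place of $n$
and $z$ in place of $\bd$. The resulting cochains are elements of
$(\Omega^{n+1}\Lambda)\{B_{n+2}\}$, so they have degree $n+2$.
\end{mysub}

\begin{thm}\label{tdiff}
The operation $\hho{\bd^{a},\bd^{b}}$ has minimal values, and the
correspondence homomorphism sends each of them to $\delta_{n}$.
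\end{thm}

\begin{proof}
By \S\ref{smin} and Lemma \ref{lstair}, the minimal values form the set
$\rho_{n+1}^{-1}[z]$. By Lemma \ref{lkey} for $V^{a}$, this is the nonempty
set $\var^{-1}(\iota_{n+1}^{-1}[z])$. It remains to show that the cochain
$[z]\in R\{B\}$ represents $\delta_{n}$.

Choose an acyclic fibration $\tilde K\to K$ with $\tilde K$ cofibrant, and a
weak equivalence $\theta\colon\tilde K\to E(R,n+2)$ over $\Lambda$ inducing
the identity on $R$. The two sections agree on $\sk_{n+1}G$, so they have
lifts $\tilde s^{a},\tilde s^{b}\colon G\to\tilde K$ which agree there. Then
$\tilde s^{a}(g_{n+2})\,\tilde s^{b}(g_{n+2})^{-1}$ is a Moore cycle, whose
image in $K$ is $[z]$. Applying $\theta$ shows that the cocycle
$\theta\tilde s^{a}-\theta\tilde s^{b}$, which represents $\delta_{n}$, takes
the value $[z]$ on $g_{n+2}$.
\end{proof}

\section{Arbitrary values}\label{call}

Finally, the cubical description lets us remove the restriction to minimal
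values. Let $V$, $\bd$ and $c$ be as in Proposition \ref{pcocycle}.

\begin{thm}\label{tall}
A tuple $(y_{v})_{v\in P}$ is a value of $\Op$ if and only if
$\var(\sum_{v}y_{v})=c$. Thus $\wPh_{n}$ sends every value to $\beta_{n}$,
and the operation vanishes if and only if $c=0$.
\end{thm}

\begin{proof}
\textbf{Step I.} Let $e=\{u,v\}$ be a two-element subset of $P$, and let
$y\in[\Sigma^{n}B,V_{0}]$. In any defining system we may alter $h_{e}$,
relative to the boundary of the $n$-cube $\K_{e}$, by the class
$s_{0}y\in\pi_{n}X_{e}$, leaving the other maps $h_{S}$ ($|S|\geq2$) fixed.
The cube $\K_{e}$ is a facet of $\K_{u}$ and of $\K_{v}$, with opposite
orientations, and $d_{0}s_{0}y=d_{1}s_{0}y=y$. So this adds $y$ to one
coordinate of the value and subtracts it from the other.

Hence $(y_{v})$ is a value if and only if $(0,\dotsc,0,\sum_{v}y_{v})$ is
one. In view of Theorem \ref{tmain}, it remains to show that if
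$(0,\dotsc,0,y)$ is a value, then $\rho_{n}y=[d_{0}\bd\,]$.

\textbf{Step II.} Consider contravariant diagrams of pointed simplicial
sets on the poset of nonempty proper subsets of $P$. In the Reedy model
structure all such diagrams are cofibrant. The diagram $X=(X_{S})$ is
fibrant, with limit $\map(B,W_{n+1})$, where $W=\csk_{n}V$. Define a diagram
$D$ by
\[
D_{S}=\K_{S}/\mathrm{top}\quad(|S|\geq2),\qquad
D_{v}=\partial\K_{v}/\mathrm{top}.
\]
A defining system gives a map $h\colon D\to X$. For $|S|\geq2$ the space
$D_{S}$ is contractible, since $\K_{S}$ and its top are both cones on the
vertex $S$. So $D$ is weakly equivalent to its subdiagram consisting of the
spheres $D_{v}$ and of base points elsewhere. It follows that the homotopy
class of $h$ is determined by the value of the system.

Restricting $h$ to the vertex $P$ of each cube gives the point
$(d_{0}\bd,0,\dotsc,0)$ of $\lim X$. The value therefore determines the
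class of this point in $[B,W_{n+1}]$. By \eqref{ecsk} and \eqref{estover}
for $W$, it determines $[d_{0}\bd\,]\in[B,Z_{n}V]$.

Now let $z$ represent $\rho_{n}y$. By Lemma \ref{lstair}, the equations
\eqref{estair} for $z$ have a solution with $[d_{0}x_{n}]=y$. This gives a
second map $D\to X$ with value $(0,\dotsc,0,y)$, whose restriction to the
vertices $P$ is $(z,0,\dotsc,0)$. Hence $[d_{0}\bd\,]=[z]=\rho_{n}y$.
\end{proof}

\end{document}
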